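\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Intrinsic limit of vortex pinning in the electrodynamics of type-II
superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the intrinsic force constant of pinned vortices from
Ginzburg-Landau theory in the extreme type-II limit. For every arrangement of
defects that lower $T_c$, and every stable vortex configuration, the superfluid
oscillator strength at reduced field $b=B/B_{c2}$ obeys
$1-f_0\geq b\ln[1/(200b)]$. An explicit pinned lattice reaches this bound up to
$O(b)$, so the largest possible Gittleman-Rosenblum pinning constant is
$H_c^2/[\ln(1/b)+O(1)]$. Near this limit the magneto-conductivity of the time
dependent theory has a universal, non-chiral form, whose error is bounded by
the distance of $f_0$ from the limit. For fixed periodic defects of a more
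general kind the bound keeps its leading coefficient when it is referred to the
sample's own penetration depth and critical field.
\end{abstract}
\maketitle

Superconductors used at high frequency in a magnetic field, from coated
conductors to microwave resonators, work best when their vortices are stiffly
pinned. The stiffness is usually reported as the force constant $\kappa_{GR}$ of
the Gittleman-Rosenblum (G-R) model \cite{GR}. It fixes the oscillator strength
$f_0=\lambda_L^2/\lambda^2(B)$ that remains in the condensate,
\begin{equation}
\frac1{f_0}=1+\frac{B\Phi_0}{4\pi\lambda_L^2\kappa_{GR}}
=1+\frac{H_c^2}{\kappa_{GR}}\,b ,\label{GR}
\end{equation}
where $b=B/B_{c2}$, $H_c$ is the thermodynamic critical field, and the units are
Gaussian. Measurements on YBa$_2$Cu$_3$O$_{7-\delta}$ (YBCO) films of different
origin give similar values of $\kappa_{GR}$ \cite{Golosovsky,LD}. It is
therefore natural to ask whether there is a limit that no choice of defects can
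exceed, and what the conductivity is near that limit.

Lihn and Drew \cite{LD} addressed this with a composite vortex, in which a
massless current pattern is tied to a massive core by an intrinsic spring
$\kappa$. Their conductivity describes the far infrared spectra of YBCO, and it
puts $\kappa$ in series with the spring that pins the core. However, the
intrinsic spring was postulated and its value was fitted. Estimates from the
condensation energy give the scale of $\kappa_{GR}$ for particular defects
\cite{Golosovsky,Pesetski}. Strong pinning theory computes it for dilute defects
acting on elastic lines \cite{Willa}, and simulations of point vortices treat
the pinned glass \cite{Perconte}, but both leave out the internal structure of
the vortex. Recent Ginzburg-Landau (GL) work includes this structure. The
inductance of one vortex in a strip has been computed numerically
\cite{Kalashnikov}, and a retarded viscosity has been derived from the time
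dependent (TDGL) theory, with pinning added as a spring \cite{Kinzibaev}. None
of these treatments bounds the response over all pinning landscapes.

In this paper we obtain such a bound within GL theory, without introducing
vortex coordinates. For arbitrary defects that lower $T_c$ we prove
\begin{equation}
1-f_0\geq L\equiv b\ln\frac1{200\,b},\label{main}
\end{equation}
and for every small $b$ we construct a stable state with
$1-f_0\leq b\ln(1/b)+O(b)$. Thus
\begin{equation}
\sup\kappa_{GR}=\frac{H_c^2}{\ln(B_{c2}/B)+O(1)} .\label{ceiling}
\end{equation}
The intrinsic spring exists, but it depends on the field. We then derive the
TDGL conductivity, Eq.~(\ref{sigma}), up to an error proportional to
$\delta\equiv1-f_0-L$. Lastly we extend the bound to other kinds of defects,
Eq.~(\ref{periodic}). The logarithm comes from pair breaking by the circulating
currents. A logarithm of the same origin is familiar in the compressibility mass
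of a neutral vortex \cite{mass}. What has to be shown here is that no defects,
and no arrangement of vortex lines, can reduce its coefficient.

We take $\lambda_L/\xi\to\infty$, so that the field is uniform,
$\nabla\times\vec A=b\hat z$. With lengths in units of $\xi$ and energy density
in units of $H_c^2/4\pi$, the free energy is
\begin{equation}
F=\av{|D\psi|^2+V|\psi|^2+\tfrac12(1-|\psi|^2)^2},\qquad D=\nabla-i\vec A .
\end{equation}
The brackets denote the average over a periodic box of any size. A film is the
case with no $z$ dependence, and uniaxial anisotropy is removed by rescaling
$z$. The local depression of $T_c$ is any bounded function $V(\vec r)\geq0$, and
$\lambda_L$, $\xi$ and $H_c$ refer to the host material. We write
\[
\psi=fe^{i\theta},\quad\rho=f^2,\quad m=1-\rho,\quad
\vec v=\nabla\theta-\vec A,\quad\vec j=\rho\vec v,\quad
g=|\nabla f|,\quad p=f|\vec v|,
\]
so that $|D\psi|^2=g^2+p^2$. The subscript $\perp$ denotes the $xy$ components.
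A state is a nonzero solution of $D^2\psi=(V-m)\psi$, and it has
$\nabla\cdot\vec j=0$. Its vortex lines may be bent or entangled and may have
any winding numbers.

Under $\psi\to\psi+u$ and $\vec A\to\vec A-\vec q$, with $\vec q$ uniform and in
the plane, let $Q(u,\vec q)$ be the second order change of $F$. We consider
stable states, for which $Q\geq0$. The oscillator strength $f_0$ is the mean of
$\inf_uQ(u,\vec q)$ over $\vec q=\hat x,\hat y$. For $u=\psi(\zeta+i\phi)$ the
GL equation eliminates $V$ and leaves
\begin{equation}
Q=\av{\rho|\nabla\zeta|^2+2\rho^2\zeta^2+4\zeta\,\vec j\cdot\vec s+\rho s^2},
\qquad\vec s=\vec q+\nabla\phi .\label{Q}
\end{equation}
The third term is the linear coupling to the amplitude mode that a supercurrent
provides \cite{Moor}.

To prove Eq.~(\ref{main}) we may assume $b\leq1/200$. Let $G=2/(2-\nabla^2)$,
which is convolution with a positive kernel of unit weight. The GL equation
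gives $\frac12\nabla^2\rho=|D\psi|^2+(V-m)\rho$, or
\begin{equation}
m=G\varepsilon,\qquad\varepsilon=g^2+p^2+V\rho+m^2 .\label{m}
\end{equation}
In particular $0\leq\rho\leq1$. In Eq.~(\ref{Q}) we take $\phi=0$ and
$\zeta=-\vec q\cdot\vec h$, with $\vec h=G\vec j_\perp$, and replace $\rho$ by
1 in the first two terms. The result is
\begin{equation}
1-f_0\geq\av m+\av{\vec j\cdot\vec h}
=\av\varepsilon+\av{j_\perp^2}-\av{\vec j_\perp\cdot(1-G)\vec j_\perp}.
\label{trial}
\end{equation}
The last term can be controlled because the same kernel appears in
Eq.~(\ref{m}). We have $\nabla\times\vec j+b\hat z=\vec\Omega+bm\hat z$, where
$\vec\Omega=\nabla\rho\times\vec v$. Since $|\vec\Omega|\leq2gp\leq\varepsilon$,
it follows that $G|\vec\Omega|\leq m$. Now $\vec j$ has no divergence and its
curl has zero mean, so
\begin{align}
\av{\vec j_\perp\cdot(1-G)\vec j_\perp}
&\leq\av{\vec j\cdot(1-G)\vec j}
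=\tfrac12\av{(\nabla\times\vec j)\cdot G(\nabla\times\vec j)}\nonumber\\
&\leq\tfrac12\av{(|\vec\Omega|+bm)\,G\,(|\vec\Omega|+bm)}
\leq\av{mgp}+(b+\tfrac12b^2)\av{m^2}.\label{high}
\end{align}
Using $mgp\leq mp^2+g^2/4$ and $p^2-mp^2=j^2$, we find
\begin{equation}
\av m+\av{\vec j\cdot\vec h}\geq2\av{j_\perp^2}
+\av{j_z^2+V\rho+\tfrac34g^2+(1-b-\tfrac12b^2)m^2}.\label{twice}
\end{equation}
The current thus enters twice, once by depleting the condensate and once through
the response of the amplitude.

Flux quantization now forces $\av{j_\perp^2}$ to be large \cite{circles}. Let
$\vec y$ be any bounded periodic field with components in the plane. For a
circle of radius $r$ normal to $\hat z$, define
\[
X=\nu+\frac1{2\pi}\oint\vec y\cdot d\vec l,\qquad\nu=\tfrac12br^2 .
\]
Averaging over the center of the circle gives $\av X=\nu$. A Fourier mode of
$\vec y$ contributes $r^2J_1^2(k_\perp r)|y_k^T|^2$ to the variance of $X$,
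where $y_k^T$ is its component along $\hat z\times\vec k$. Since
$\int_0^\infty J_1^2(x)\,dx/x=\frac12$,
\begin{equation}
\av{y^2}\geq2\int_0^\infty\frac{dr}{r^3}\,{\rm Var}\,X,\qquad
{\rm Var}\,X=\nu(1-\nu)+\av{X^2-X}.\label{circle}
\end{equation}
We keep only the radii with $r>r_0$ and $\nu<1$. The term $\nu(1-\nu)$ then
contributes at least
\begin{equation}
\Lambda(r_0)=\frac b2\ln_+\frac2{e\,b\,r_0^2},\label{Lambda}
\end{equation}
where $\ln_+$ is the positive part of the logarithm. From $\ln x\leq\sqrt x$ we
also have $\Lambda\leq\sqrt b/(2r_0)$.

For $0<t<1$ choose $\vec y=\vec v_\perp$ where $f>t$, and $\vec y=0$ elsewhere.
There are three kinds of circles. If $f>t$ on the whole circle, $X$ is the
winding number and $X^2-X\geq0$. If $f\leq t$ on the whole circle, $X=\nu$. The
fraction of such circles is at most the volume fraction $P_0(t)$ in which
$f\leq t$. The remaining circles, a fraction $P_1(t,r)$, cross the level $t$,
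and for them we use $X^2-X\geq-\frac14$. Therefore
\begin{equation}
\av{v_\perp^2\,1_{f>t}}\geq[1-P_0(t)]\Lambda(r_0)
-\frac12\int_{r_0}^\infty P_1(t,r)\frac{dr}{r^3}.\label{level}
\end{equation}
A closed curve crosses each intermediate level at least twice, and the mean of
$|\cos|$ over directions is $2/\pi$. Hence, for any function $k\geq0$,
\begin{equation}
\int_0^1k(t)P_1(t,r)\,dt\leq\frac12\av{\oint k(f)\,|df|}\leq2r\av{k(f)g}.
\label{cross}
\end{equation}
We set $r_0(t)=4t^3/[0.7(1-t^2)]$, multiply Eq.~(\ref{level}) by $8t^3$, and
integrate over $t$. The left side becomes $2\av{j_\perp^2}$. Because
$\int_0^14t^3\ln r_0\,dt=\ln(4/0.7)+\frac34$ and $8e^{5/2}/0.49<200$, the term
$\Lambda$ gives at least $L$. The term $P_0\Lambda$ costs at most
$0.7\sqrt b\,\langle\int_f^1(1-t^2)\,dt\rangle\leq0.7\sqrt b\av{m^2}$. By
Eq.~(\ref{cross}) with $k=8t^3\,1_{r_0(t)<r}$, the last term costs at most
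$\av{8f^3g/r_0(f)}=1.4\av{gm}$. Altogether
\begin{equation}
2\av{j_\perp^2}\geq L-1.4\av{gm}-0.7\sqrt b\av{m^2}.\label{jlow}
\end{equation}
Inserting this in Eq.~(\ref{twice}) leaves a quadratic form that is at least
$0.75g^2-1.4gm+0.94m^2\geq(g^2+m^2)/8$. We conclude that
\begin{equation}
1-f_0\geq\av m+\av{\vec j\cdot\vec h}\geq
L+\av{j_z^2+V\rho+\tfrac18(g^2+m^2)},\label{surplus}
\end{equation}
which proves Eq.~(\ref{main}).

To show that the bound is reached, we choose the state first and read off the
defects that produce it. Below, $C$ denotes constants independent of $b$. Let
$d\,e^{i\theta}$ be Abrikosov's lowest Landau level function for the square
lattice. Let $r$ now be the distance to the nearest zero, and normalize so that
$d/r\to1$ at the zeros. Between the zeros $\vec v=\hat z\times\nabla\ln d$ and
$\nabla^2\ln d=-b$. Moreover $\sqrt b\,d$ is a fixed function of
$\sqrt b\,\vec r$, and $\ln d=\ln r-br^2/4+O(b^2r^4)$ near a zero. Throughout
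the cell, therefore,
\begin{equation}
d^{-2}=r^{-2}+O(b),\qquad v^2=d^{-2}+O(b),\qquad bd^2\leq C .
\end{equation}
We keep the phase $\theta$ and replace the amplitude by
\begin{equation}
\rho=\rho_0(x)(1-m_1),\qquad x=\frac dR,\qquad m_1=\frac1{d^2+R^2}+C_1b .
\label{state}
\end{equation}
Here $\rho_0$ is a fixed smooth increasing function, equal to $x^2+x^4$ for
$x\leq\frac12$ and to $1-x^{-4}$ for $x\geq2$. The constants $R$ and $C_1$ are
chosen large, and then $b$ is taken small, with $m_1\leq\frac12$.

The flow follows the level lines of $\rho$, so $\nabla\cdot\vec j=0$ exactly.
With a prime denoting the derivative with respect to $\ln d$, the rest of the GL
equation holds if
\begin{equation}
V=m+(f''/f-1)v^2-bf'/f .
\end{equation}
The ratio $f'/f$ is bounded. For $x\leq2$ we have $f''/f-1=O(x^2)$, and so
$V\geq\frac1{16}-C(R^{-2}+b)$. For $x\geq2$ we have $f''/f=O(x^{-2})$,
$m\geq m_1+\frac12x^{-4}$ and $m_1\geq d^{-2}-R^{-2}x^{-4}+C_1b$, and so
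$V\geq(\frac12-CR^{-2})x^{-4}+(C_1-C)b$. In these two estimates $C$ does not
depend on $R$ or $C_1$. Hence $V$ is bounded and nonnegative. It describes one
columnar defect of radius about $R$ per vortex, on a background of order $b$.

Stability is not evident from Eq.~(\ref{Q}), because $v$ diverges in the core.
Perturbations $u$ that vanish near the vortex lines are dense in the energy
norm, so it suffices to treat smooth periodic $\zeta$ and $\phi$. For a function
$\Psi(d)$ we have $\Psi'\vec v=\hat z\times\nabla\Psi$, and integration by parts
gives
$\av{\zeta\Psi'\vec v\cdot\vec s}=-\av{\Psi(\hat z\times\nabla\zeta)\cdot\vec s}$.
We use this for the part $\Psi'\vec v$ of $\vec j$ in Eq.~(\ref{Q}), and complete
the squares in $\nabla\zeta$ and in $\zeta$:
\begin{equation}
Q\geq\av{\vec s\cdot K\vec s},\qquad
K=\rho-\frac{4\Psi^2}\rho-2\left(1-\frac{\Psi'}\rho\right)^2\vec v\,\vec v^{\,T}.
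\end{equation}
For $x\leq\frac12$ take $\Psi'=\rho$ with $\Psi(0)=0$. Since $1-m_1$ increases
with $d$, we have $2\Psi/\rho\leq(1+x^2/2)/(1+x^2)$, and $K\geq0$. Let $\Psi$
then fall linearly in $x$ to zero at $x=2$, and vanish beyond. For
$x\geq\frac12$ this gives $2\Psi/\rho\leq0.9$, while $\rho\geq\frac5{32}$,
$\Psi'$ is bounded and $v^2=O(R^{-2})$. So $K$ is uniformly positive there when
$R$ is large. The argument is pointwise, and the state is stable against
perturbations of any period, including bending of the lines.

By cutting off the stream function of the uniform flow $\vec q$, we obtain a
bounded divergence-free field $\vec I$ with mean $\vec q$, which vanishes for
$r<3R$ and equals $\vec q$ for $r>4R$. Where $\vec I\neq0$ we have $x\geq2$ and
\[
\vec s\cdot K\vec s\geq2\vec I\cdot\vec s-\vec I\cdot K^{-1}\vec I,\qquad
K^{-1}=1+m+2\vec v\,\vec v^{\,T}+O(r^{-4}+b^2).
\]
Also $\langle\vec I\cdot\vec s\rangle=q^2$. The vortex density is $b/2\pi$, and
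$m+v^2=2r^{-2}+O(r^{-4}+b)$ for $r>4R$. Averaging over $\vec q=\hat x,\hat y$,
we obtain
\begin{equation}
1-f_0\leq\av{(m+v^2)\,1_{r>4R}}+Cb\leq b\ln(1/b)+Cb .\label{attained}
\end{equation}
Equations (\ref{GR}), (\ref{main}) and (\ref{attained}) prove
Eq.~(\ref{ceiling}).

We can now calculate the conductivity of any stable state with $b\leq1/200$. We
use TDGL theory with damping $\gamma>0$, a Hall coefficient $\gamma_H$
\cite{Dorsey}, an optional inertia $\mu\geq0$, and a normal conductivity
$\sigma_n>0$. In the gauge with no scalar potential the vector potential is
$\vec A-\vec q(t)-\nabla\eta$, the electric field is
$\vec E=\partial_t(\vec q+\nabla\eta)$, and
\begin{equation}
\mu\ddot\psi+(\gamma+i\gamma_H)\dot\psi=D^2\psi+(m-V)\psi,\qquad
\nabla\cdot(\vec j+\sigma_n\vec E)=0 .\label{TDGL}
\end{equation}
For time dependence $e^{-i\omega t}$ define
\begin{equation}
\alpha=-i\omega\gamma-\mu\omega^2,\qquad n=\frac{\gamma_H}{\gamma-i\mu\omega},
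\qquad\Gamma=\alpha(1+n^2),\qquad\chi=\frac2{2+\Gamma}.
\end{equation}
We shall show that the conductivity in the two circular polarizations is
\begin{equation}
\sigma^\pm(\omega,B)=\sigma_n+
\frac{1-\frac12L\,[1+\chi(\omega)]+\Delta^\pm(\omega)}{-i\omega},
\qquad|\Delta^\pm|\leq C\delta ,\label{sigma}
\end{equation}
for $0<|\omega|\leq\omega_{\max}$. The constant depends only on $\gamma$,
$\gamma_H$, $\mu$, $\sigma_n$ and the arbitrary cutoff $\omega_{\max}$. It does
not depend on the defects, the state, the field or the size of the sample.

The static input is Eq.~(\ref{surplus}), which shows that $\av{g^2}$,
$\av{m^2}$, $\av{j_z^2}$ and $\av{V\rho}$ are $O(\delta)$. By Eq.~(\ref{m}), so
is $\av{mp^2}\leq\av{m\varepsilon}=\av{m^2+2\rho g^2}$. Equation (\ref{high})
then gives
\begin{equation}
\av{|\vec j_\perp-\vec h|^2+\tfrac12|\nabla\vec h|^2}
=\av{\vec j_\perp\cdot(1-G)\vec j_\perp}=O(\delta),\label{small}
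\end{equation}
and hence $\av{mh^2}=O(\delta)$. Equations (\ref{twice}) and (\ref{jlow}) bound
$\av{j_\perp^2}$ from both sides. Using $\av m=\av\varepsilon$ and
$\av{h^2}=\langle\vec j\cdot\vec h\rangle-\frac12\langle|\nabla\vec h|^2\rangle$,
we get
\begin{equation}
\av{j_\perp^2},\ \av m,\ \av{\vec j\cdot\vec h},\ \av{h^2}
\ =\ \tfrac12L+O(\delta).\label{moments}
\end{equation}

Write $u=e^{i\theta}(u_1+iu_2)$ and collect the real variables in
$Z=(u_1,u_2,\eta;\vec q)$. By gauge invariance the second order free energy is
$Q(u+i\eta\psi,\vec q)$. Let $Q[\tilde Z,Z]$ be its symmetric bilinear form,
extended to complex Fourier amplitudes, and put
\begin{equation}
W[\tilde Z,Z]=Q[\tilde Z,Z]+\av{\alpha(\tilde u_1u_1+\tilde u_2u_2)
+\alpha n(\tilde u_2u_1-\tilde u_1u_2)
-i\omega\sigma_n\nabla\tilde\eta\cdot\nabla\eta}.
\end{equation}
We call a perturbation internal if its $\vec q$ component is zero. The
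linearized Eqs.~(\ref{TDGL}) state that $W[\tilde Z,Z]=0$ for every internal
$\tilde Z$. For the drive $\vec q=(\hat x\pm i\hat y)/\sqrt2$, the mean
supercurrent gives $\sigma^\pm=\sigma_n+W[\tilde Z,Z]/(-i\omega)$, where
$\tilde Z$ is any perturbation whose last component is $\vec q^{\,*}$.

For internal $Z$ define
$\|Z\|^2=Q[Z^*,Z]+|\omega|\av{|u_1|^2+|u_2|^2+|\nabla\eta|^2}$. The imaginary
part of $W[Z^*,Z]$ is
$-\omega\av{\gamma|u_1|^2+\gamma|u_2|^2+\sigma_n|\nabla\eta|^2}$, and its real
part differs from $Q[Z^*,Z]$ by at most $C|\omega|\av{|u_1|^2+|u_2|^2}$.
Consequently
\begin{equation}
\|Z\|^2\leq C\,|W[Z^*,Z]| .\label{coercive}
\end{equation}
By the Lax-Milgram theorem the response exists and is unique, up to a constant
in $\eta$. Also $|\Gamma|\leq C|\omega|$ and
$|{\rm Im}\,\Gamma|\geq\gamma|\omega|$, so $\chi$ is bounded.

With $\zeta=-\vec q\cdot\vec h$, introduce
\[
Z_0=(f\zeta,0,0;\vec q),\quad
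Z_R=(\chi f\zeta,-n\chi f\zeta,n\chi\zeta;\vec q),\quad
Z_L=(\chi f\zeta^*,n\chi f\zeta^*,-n\chi\zeta^*;\vec q^{\,*}).
\]
For internal $\tilde Z$, the coupling to the drive alone is
$Q[\tilde Z,(0,0,0;\vec q)]=\vec q\cdot\av{2\tilde u_1f\vec v-2\tilde u_2\nabla f
-m\nabla\tilde\eta}$. Using $1-\chi=\chi\Gamma/2$, we find
\begin{equation}
\chi^{-1}W[\tilde Z,Z_R]=Q[\tilde Z,Z_0]
+\Gamma\vec q\cdot\av{\tilde u_1f(\vec v-\vec h)-\tilde u_2\nabla f
-\tfrac12m\nabla\tilde\eta}
-i\omega\sigma_nn\av{\nabla\tilde\eta\cdot\nabla\zeta}.
\end{equation}
Each term on the right is at most $C\sqrt\delta\,\|\tilde Z\|$ in modulus. For
the first, Eq.~(\ref{surplus}) shows that the static trial function $Z_0$ is
within $2\delta$ of the infimum of $Q$ for $\vec q=\hat x$ and for
$\vec q=\hat y$. Minimizing along $Z_0+t\tilde Z$ then gives
$Q[\tilde Z,Z_0]^2\leq2\delta\,Q[\tilde Z,\tilde Z]$ for real $\tilde Z$, and the
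complex case follows by linearity. For the other terms we use the Schwarz
inequality, Eq.~(\ref{small}), and
$f(\vec v_\perp-\vec h)=mf\vec v_\perp+f(\vec j_\perp-\vec h)$. Transposing $W$
changes the sign of $n$, so $W[Z_L,\tilde Z]$ obeys the same bound.

If $Z$ is the exact response, $Z-Z_R$ is internal, and Eq.~(\ref{coercive})
gives $\|Z-Z_R\|\leq C\sqrt\delta$. Hence $W[Z_L,Z]=W[Z_L,Z_R]+O(\delta)$. For
circular polarization $|\zeta|^2=h^2/2$, and direct substitution yields
\begin{equation}
W[Z_L,Z_R]=\av\rho-2\chi\av{\vec j\cdot\vec h}
+\chi^2\av{(\rho^2+\tfrac12\Gamma\rho)h^2
+(\rho+i\omega\sigma_nn^2)|\nabla\zeta|^2}.
\end{equation}
By Eqs.~(\ref{small}) and (\ref{moments}) this equals
$1-\frac12L(1+\chi)+O(\delta)$, which proves Eq.~(\ref{sigma}).

Equation (\ref{sigma}) is informative when $\delta\ll L$. The state
(\ref{state}) has $\delta=O(b)$, so this regime exists at low field. For $\mu=0$
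the result becomes
\begin{equation}
\sigma^\pm=\sigma_n+\frac{1-L}{-i\omega}+\frac{L/2}{-i\omega+1/\tau}
+O\!\left(\frac\delta{|\omega|}\right),\qquad
\tau=\frac{\gamma^2+\gamma_H^2}{2\gamma}.
\end{equation}
Besides the London term there is a Lorentzian centered at zero frequency, which
is the type of response that Lihn and Drew assigned to the current pattern. Here
its strength is real and is fixed by $B/B_{c2}$, and its width is the relaxation
rate of the order parameter. It carries half of the missing weight $L$. The
other half is the static depletion $\av m$. The logarithmic term has no optical
activity, even when $\gamma_H$ is comparable to $\gamma$. Every chiral or sample
dependent feature is confined to $\Delta^\pm$.

For their YBCO film, Lihn and Drew quote $\lambda_L=1850$~\AA\ and a coherence
length of 26~\AA. These give $H_c^2\approx2.3\times10^6$~N/m$^2$, so their fitted
$\kappa=6\times10^5$~N/m$^2$ is about $H_c^2/4$, on the scale set by
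Eq.~(\ref{ceiling}). This is a comparison of scales only. Their field of 9~T
corresponds to $b\approx0.2$, where Eq.~(\ref{main}) is empty, and we have not
optimized the constant 200. At 4~K, GL theory also omits the quantized core
levels \cite{Hsu} and the nodal quasiparticles \cite{Volovik}. Our results apply
to extreme type-II materials in the mean field GL regime, when the vortex
spacing is below the screening length.

Finally we discuss the reference values in Eq.~(\ref{GR}). An experiment usually
compares $\lambda(B)$ with the zero field value of the same sample, and real
defects change more than $T_c$. Consider therefore the energy density
$c_1|D\psi|^2-c_2|\psi|^2+\frac12c_3|\psi|^4$, with smooth periodic coefficients
and $c_1,c_3>0$. The unit cell is fixed but may be large and disordered. We
assume that in zero field the sample has an order parameter $U>0$, and a
stiffness tensor that is uniaxial about $\hat z$. Let $\lambda_L$ and $H_c$ now be
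the sample's own, with $\xi$ defined by $\Phi_0=2\sqrt2\pi\lambda_L\xi H_c$ and
$b=2\pi\xi^2B/\Phi_0$. We claim that for small $b$ every stable state obeys
\begin{equation}
1-f_0\geq b\,(\ell-4\ln\ell-C),\qquad\ell=\ln(1/b),\label{periodic}
\end{equation}
where $C$ now depends on the coefficients $c_i$.

The substitution $\psi\to U\psi$ \cite{LM} turns the free energy into a constant
plus $\av{a|D\psi|^2+\frac12wm^2}$, with $a=c_1U^2$ and $w=c_3U^4$. In our units
$\av w=1$. As in homogenization theory \cite{BLP}, let the periodic functions
$\phi_i$ solve $\nabla\cdot a(\hat e_i+\nabla\phi_i)=0$ for $i=x,y$. Let $\Pi$ be
the matrix with columns $\hat e_i+\nabla\phi_i$, and put $N=a\Pi^T\Pi$. Unit
stiffness in zero field means that $\av N=1$ and
$a\Pi\hat e_i=\hat e_i+\nabla\times\vec\Sigma_i$, with $\vec\Sigma_i$ periodic
and bounded. We continue to write $\vec j=\rho\vec v$.

In Eq.~(\ref{Q}) the second term acquires a factor $w$ and the others a factor
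$a$. Equation (\ref{m}) becomes $(2w-\nabla\cdot a\nabla)m=2\varepsilon$, with
$\varepsilon=a|D\psi|^2+wm^2$, so again $\rho\leq1$. Let $\vartheta>0$ be the
periodic solution of $(2w-\nabla\cdot a\nabla)\vartheta={\rm tr}\,N$. Then
$\frac12\av{m\,{\rm tr}\,N}=\av{\vartheta\varepsilon}$. For $\vec q=\hat e_i$ we
take $\phi=\phi_i$ and $\zeta=-h_i$, where $\vec h$ is now any smooth field with
components in the plane. This gives
\begin{align}
1-f_0&\geq\av{\vartheta\varepsilon+2a\vec j\cdot\Pi\vec h-wh^2
-\tfrac12a|\nabla\vec h|^2}\nonumber\\
&\geq\av{4a\vec j\cdot\Pi\vec h-\vec h\cdot(w+N/\vartheta)\vec h
-\tfrac12a|\nabla\vec h|^2},\label{hom}
\end{align}
where the second step uses $\varepsilon\geq aj^2$. Dividing the equation for
$\vartheta$ by $\vartheta$ and averaging gives
$\av{{\rm tr}\,N/\vartheta}=2-\av{a|\nabla\vartheta|^2/\vartheta^2}\leq2$. The
$2\times2$ matrix $M=\av{w+N/\vartheta}$ therefore has $M\geq1$,
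${\rm tr}\,M\leq4$ and $\det M\leq4$.

We may assume $1-f_0\leq b\ell$. The first line of Eq.~(\ref{hom}), with
$\vec h=0$, then shows that ${\cal E}\equiv\av{|D\psi|^2+m^2}+b\leq Cb\ell$. Both
$\av{j^2}$ and $\langle|\nabla\times\vec j|\rangle$ are at most ${\cal E}$. Let
$S$ be averaging with a fixed smooth, even, nonnegative kernel, rescaled to have
range $\ell$. Set $\vec y=S\vec j_\perp$ where $|S\vec j_\perp|\leq1/\ell$, and
$\vec y=0$ elsewhere, and choose $\vec h=2M^{-1}S\vec y$. Then
\[
|\vec h|\leq2/\ell,\qquad\av{h^2}\leq4{\cal E},\qquad
\av{|\nabla\vec h|^2}\leq C{\cal E}/\ell^2 .
\]
In Eq.~(\ref{hom}) we replace $a\Pi\vec h$ by $\vec h$, and $w+N/\vartheta$ by
its mean $M$. The first difference is $\sum_ih_i\nabla\times\vec\Sigma_i$, and
each entry of the second is the divergence of a bounded periodic field. After
one integration by parts the error is at most
$C\langle|\vec h||\nabla\times\vec j|+(|\vec j|+|\vec h|)|\nabla\vec h|\rangle
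\leq C{\cal E}/\ell\leq Cb$. Since $S$ is symmetric and does not increase the
mean square,
\begin{equation}
1-f_0\geq4\av{\vec y\cdot M^{-1}\vec y}-Cb .\label{y}
\end{equation}

An area preserving linear change of the coordinates $x,y$, with $\vec y$
transformed as a gradient, turns the average in Eq.~(\ref{y}) into
$\av{y^2}/\sqrt{\det M}\geq\frac12\av{y^2}$. It distorts lengths by a bounded
factor. In these coordinates we apply Eq.~(\ref{circle}), using
$X^2-X\geq-{\rm dist}(X,\mathbb Z)$. For $r\geq1$ the mean of this distance has
three contributions.

First, if $\vec y$ is replaced by $\vec j$, the distance is at most
$C\oint(|D\psi|^2+m^2)\,dl$, whose mean is at most $Cr{\cal E}$. Indeed, if
$f\geq\frac12$ on the circle, $\vec v$ gives an integer and
$|\vec v-\vec j|\leq2m|D\psi|$. Otherwise $f$ either stays below $\frac34$ or
passes from $\frac12$ to $\frac34$, and the line integral exceeds a positive
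constant. Second, $S$ translates the circle by at most $\ell$. By Stokes' theorem
this changes the circulation by at most
$Cr\ell\langle|\nabla\times\vec j|\rangle$ on average. Third, the truncation
changes it on average by at most
$Cr\langle|S\vec j_\perp-\vec y|\rangle\leq Cr\ell\av{j^2}$. Thus
${\rm Var}\,X\geq\nu(1-\nu)-Crb\ell^2$. With $r_0=\ell^2$,
Eqs.~(\ref{circle}) and (\ref{Lambda}) give
$\av{y^2}\geq\frac12b(\ell-4\ln\ell)-Cb$, and Eq.~(\ref{periodic}) follows.

For every such sample, then, $\kappa_{GR}\leq[1+o(1)]H_c^2/\ln(1/b)$ at low
field. We have not determined whether a fixed landscape can attain this, since
the defects that produce Eq.~(\ref{state}) are adapted to the field. The
inequality already excludes, within this theory, the expansion
$f_0\simeq1-{\rm const}\times B$ that the G-R and composite vortex models share.
As long as the vortex spacing stays below the screening length, the inductance
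per vortex has a lower bound that grows logarithmically as the field is reduced.

\begin{thebibliography}{99}
\bibitem{GR} J. I. Gittleman and B. Rosenblum, Phys. Rev. Lett. {\bf 16}, 734
(1966). See also A. M. Campbell, J. Phys. C {\bf 2}, 1492 (1969); M. W. Coffey
and J. R. Clem, Phys. Rev. Lett. {\bf 67}, 386 (1991).

\bibitem{Golosovsky} M. Golosovsky, M. Tsindlekht, and D. Davidov, Supercond.
Sci. Technol. {\bf 9}, 1 (1996).

\bibitem{LD} H.-T. S. Lihn and H. D. Drew, {\it Composite vortex model of the
electrodynamics of high-$T_c$ superconductor}, arXiv preprint (January 1996).

\bibitem{Pesetski} A. A. Pesetski and T. R. Lemberger, arXiv:cond-mat/9907039.

\bibitem{Willa} R. Willa {\it et al.}, arXiv:1508.00757 and arXiv:1512.06256.

\bibitem{Perconte} D. Perconte {\it et al.}, arXiv:2605.23838.

\bibitem{Kalashnikov} D. S. Kalashnikov {\it et al.}, arXiv:2605.15751.

\bibitem{Kinzibaev} R. I. Kinzibaev, V. S. Stolyarov, and A. S. Mel'nikov,
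arXiv:2607.06390.

\bibitem{mass} V. N. Popov, Sov. Phys. JETP {\bf 37}, 341 (1973); J.-M. Duan and
A. J. Leggett, Phys. Rev. Lett. {\bf 68}, 1216 (1992). For the role of the
pinning potential see D. J. Thouless and J. R. Anglin, Phys. Rev. Lett.
{\bf 99}, 105301 (2007).

\bibitem{Moor} A. Moor, A. F. Volkov, and K. B. Efetov, Phys. Rev. Lett.
{\bf 118}, 047001 (2017), treat a uniform supercurrent.

\bibitem{circles} Logarithmic lower bounds on the GL energy itself are well
known: E. Sandier, J. Funct. Anal. {\bf 152}, 379 (1998); R. L. Jerrard, SIAM J.
Math. Anal. {\bf 30}, 721 (1999). We borrow the integration over levels of
$|\psi|$ from Sandier. The average over circles is a planar form of the
decomposition of the Coulomb energy by C. Fefferman and R. de la Llave, Rev.
Mat. Iberoam. {\bf 2}, 119 (1986). The variance bound for an integer count goes
back to M. Yamada, Prog. Theor. Phys. {\bf 25}, 579 (1961).

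\bibitem{Dorsey} A. T. Dorsey, Phys. Rev. B {\bf 46}, 8376 (1992).

\bibitem{Hsu} T. C. Hsu, Physica C {\bf 213}, 305 (1993).

\bibitem{Volovik} G. E. Volovik, JETP Lett. {\bf 58}, 469 (1993).

\bibitem{LM} L. Lassoued and P. Mironescu, J. Anal. Math. {\bf 77}, 1 (1999).

\bibitem{BLP} A. Bensoussan, J.-L. Lions, and G. Papanicolaou, {\it Asymptotic
Analysis for Periodic Structures} (North-Holland, Amsterdam, 1978).
\end{thebibliography}
\end{document}
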